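# A maximum-principle proof of Goto's theorem on crepant resolutions of Calabi–Yau cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto proved that every Kähler class on a crepant resolution of a Ricci-flat Kähler cone contains an asymptotically conical Ricci-flat Kähler metric. We give a short proof, valid in all dimensions $n\ge2$, which also yields the known sharp decay rates. The background metric comes from averaging over the Reeb torus. The weighted $C^0$ estimate comes from the arithmetic–geometric mean inequality and one explicit subsolution. The proof uses no vanishing theorem for coherent or basic cohomology, no global $\partial\bar\partial$-lemma, no weighted Fredholm theory, no global Sobolev inequality and no Moser iteration.

## 1. Introduction

Let $S$ be a compact Sasaki–Einstein manifold of dimension $2n-1$, with $n\ge2$. Its cone $Y=\mathbb R_{>0}\times S$ carries the Ricci-flat Kähler metric $g_Y=dr^2+r^2g_S$, with Kähler form $\omega_Y$. For a tensor $\sigma$, write $\sigma=O_\infty(r^\gamma)$ if $|\nabla^k\sigma|_{g_Y}=O(r^{\gamma-k})$ as $r\to\infty$, for every $k\ge0$. A *Kähler class* is a de Rham class containing a Kähler form, with no condition at infinity.

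**Theorem.** *Let $X_0$ be an affine variety whose only singularity is a normal isolated singularity $p$, and suppose that $X_0\setminus\{p\}$ is biholomorphic to $Y$. Let $\pi:X\to X_0$ be a resolution with $K_X$ trivial. Then every Kähler class $\mathfrak k\in H^2(X,\mathbb R)$ contains a complete Ricci-flat Kähler form $\omega_{CY}$. For large $r$,*
$$\omega_{CY}=\omega_Y+\beta+dd^cu,\qquad u=O_\infty(r^{-2}),$$
*where $\beta$ is a closed, trace-free, dilation-invariant $(1,1)$-form. In particular, $\omega_{CY}-\omega_Y=O_\infty(r^{-2})$.*

*If $\mathfrak k$ is compactly supported, or if $n=2$, then $\beta=0$ and $u=O_\infty(r^{2-2n})$.*

The metric is therefore conical in Goto's sense, and the statement contains his main theorem [G, Theorem 5.1].

### Previous work

Special cases are due to Calabi [Ca], Kronheimer [Kr] and Joyce [J]. Related existence theorems are due to Tian–Yau [TY] and Bando–Kobayashi [BK]. Van Coevering [vC1] treated compactly supported classes, and Goto [G] treated all classes. The sharp rates $r^{-2}$ and $r^{-2n}$ for the metric appear in [vC2].

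The most streamlined earlier treatment I know is that of Conlon and Hein [CH, §§2, 4], who deduce the theorem from a more general existence result. Like [G] and [vC2], it follows Joyce's analytic scheme, based on a global Sobolev inequality and weighted Moser iteration. Later extensions such as [CGT] and [CR] also use this scheme.

### What is new

The statement is known, and the contribution is the proof. Each of the three global steps is replaced by an elementary argument, given in full below.

| Step | Tools used in [G], [vC2], [CH] | Here |
|---|---|---|
| Background metric | Transverse Hodge theory, vanishing of $H^{0,2}_B(S)$, and a $\partial\bar\partial$-lemma at infinity derived from coherent vanishing, with $n=2$ treated separately | Stokes' theorem, torus averaging, and one Poisson equation on $S$ (§3) |
| Inverting the Laplacian | Weighted Fredholm theory or heat kernel bounds | Exhaustion and the barrier $r^{-\delta}$ (§4) |
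| Weighted $C^0$ estimate | A global Sobolev inequality, Moser iteration, and a second iteration with weights | Two applications of the maximum principle (§5) |

The remaining estimates are the standard ones from the compact case. The argument uses the cone structure all the way to the apex, so it does not replace the more general theory of [CH].

Several ideas are borrowed:

- Making the leading correction $\beta$ trace-free is Goto's idea, and the cut-off construction follows [vC1] and [G].
- Kaledin [Ka] lifted vector fields to crepant resolutions of quotient singularities by extending differential forms. We use a Lelong-type mass bound instead.
- Our subsolution has the form of Calabi's ansatz. Similar radial barriers are used for the real Monge–Ampère equation on $\mathbb R^n$ in [CL] and [BLZ].
- Pushing an extremum off the exceptional set with a logarithm is Tsuji's device [Ts].
- The use of a linear differential inequality for the upper bound is standard; see for example [CD].

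## 2. Notation and standard facts

We identify $Y$ with $X\setminus E$, where $E=\pi^{-1}(p)$ is a compact, nowhere dense analytic set. Put $d^c\phi=-d\phi\circ J$, so that $dd^c=2i\partial\bar\partial$, and put $\Delta_\omega\phi=\operatorname{tr}_\omega dd^c\phi$. On $Y$, set
$$t=\log r,\qquad V=r\partial_r,\qquad \xi=JV,\qquad \eta=d^ct.$$
The fields $V$ and $\xi$ commute and are real holomorphic. The field $\xi$ is Killing and tangent to $S=\{r=1\}$. We have
$$\omega_Y=\tfrac14dd^cr^2=\tfrac12d(r^2\eta)=r^2\,dt\wedge\eta+\tfrac12r^2d\eta. \tag{1}$$
The last two terms are the restrictions of $\omega_Y$ to the complex line $\langle V,\xi\rangle$ and to its orthogonal complement. In particular, $dt\wedge\eta\geq 0$ and $dd^ct=d\eta\ge0$. The cone Laplacian is
$$\Delta_Y=r^{-2}\big(\partial_t^2+(2n-2)\partial_t+\Delta_S\big). \tag{2}$$
Since $S$ has positive Ricci curvature, Myers' theorem gives $H^1(Y,\mathbb R)=0$. We write $D_R$ for the dilation $(r,x)\mapsto(Rr,x)$.

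Besides basic complex analysis, we use three textbook results.

**(A) Linear theory** [GT, Chapters 3, 6]. We use the maximum principle, interior Schauder estimates and regularity, and solvability of the Dirichlet problem on compact smooth domains. These apply to second-order elliptic operators with Hölder coefficients and no zeroth-order term.

**(B) The Aubin–Yau inequality** [Y], [S, Chapter 2]. If $\omega,\omega'$ are Kähler and $\omega'^n=e^F\omega^n$, then pointwise
$$\Delta_{\omega'}\log\operatorname{tr}_\omega\omega'\ge-B\operatorname{tr}_{\omega'}\omega.$$
Here $B\geq0$ depends only on $n$ and on bounds for $|\mathrm{Rm}(\omega)|$ and $|\Delta_\omega F|$.

**(C) The interior Evans–Krylov estimate, with Schauder bootstrapping** [S, Chapter 2], [W]. Let $\varphi$ be smooth on the unit ball of $\mathbb C^n$, with $|\varphi|\le\Lambda$ and $\Lambda^{-1}I\le(\varphi_{j\bar k})\le\Lambda I$. Then each $C^m$ norm of $\varphi$ on the half ball is bounded in terms of $n,m,\Lambda$ and bounds for $\log\det(\varphi_{j\bar k})$ and its derivatives.

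## 3. The background metric

We begin with two routine consequences of the hypotheses.

**Lemma 1.** *The function $r$, extended by $0$ on $E$, is continuous and proper on $X$. There is a nowhere vanishing holomorphic $n$-form $\Omega$ on $X$ with $i^{n^2}\Omega\wedge\bar\Omega=\omega_Y^n$ on $Y$.*

*Proof.* Embed $X_0$ in $\mathbb C^N$ and take a ball $U$ centred at $p$. Every $x\in Y\cap U$ lies on a hyperplane section of $X_0$ that misses $p$. This section has positive dimension at $x$, so the maximum principle for the plurisubharmonic function $r^2$ gives $r(x)\le\max_{X_0\cap\partial U}r$. Thus $r$ is bounded near $p$. Since $\log r$ is proper on $Y$, it follows that $r\to0$ at $p$.

For small $\varepsilon$, the connected set $\{0<r\le\varepsilon\}$ meets $U$ and misses $\partial U$, so it lies in $U$. Hence $r$ is proper on $X_0$, and so on $X$.

Let $\Omega_1$ trivialize $K_X$. Since $\omega_Y$ is Ricci-flat, $\log\big(\omega_Y^n/(i^{n^2}\Omega_1\wedge\bar\Omega_1)\big)$ is pluriharmonic on $Y$. Since $H^1(Y,\mathbb R)=0$, it equals $2\operatorname{Re}h$ for a holomorphic function $h$. By normality, $h$ extends over $p$. Take $\Omega=e^{h\circ\pi}\Omega_1$. ∎

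Thus **$\omega_Y^n$ extends to a smooth positive volume form on $X$**. This fact drives both the next lemma and the lower barrier in §5.

Fix a Kähler form $\kappa\in\mathfrak k$.

**Lemma 2.** *A holomorphic vector field $W$ on $Y$ with $|W|_{g_Y}$ bounded on $\{0<r\le1\}$ extends holomorphically to $X$.*

*Proof.* The form $\sigma=\frac12r^2\eta\wedge\kappa\wedge\omega_Y^{n-2}$ satisfies $d\sigma=\kappa\wedge\omega_Y^{n-1}$. Also $dt\wedge\sigma\ge0$, because it is a product of semipositive $(1,1)$-forms. So $\sigma$ has nonnegative integral over each level set of $r$, oriented as the boundary of the sublevel set. By Stokes' theorem,
$$\int_{\varepsilon<r<1}\kappa\wedge\omega_Y^{n-1}=\int_{r=1}\sigma-\int_{r=\varepsilon}\sigma\le\int_{r=1}\sigma$$
for every $\varepsilon\in(0,1)$. Pointwise,
$$|W|_\kappa^2\,\omega_Y^n\le|W|_{g_Y}^2(\operatorname{tr}_{\omega_Y}\kappa)\,\omega_Y^n=n|W|_{g_Y}^2\,\kappa\wedge\omega_Y^{n-1}.$$
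By Lemma 1, the coefficients of $W$ in holomorphic charts of $X$ are therefore locally square integrable across $E$. Square integrable holomorphic functions extend across nowhere dense analytic sets. ∎

The closure of the flow of $\xi$ in the compact group $\operatorname{Isom}(S)$ is a torus $T$, which acts holomorphically on $Y$. Its generators, and also $V$, have length at most $Cr$. By Lemma 2 they extend to $X$.

The extended fields are complete: an integral curve that meets $Y$ exists for all time, and any other stays in the compact set $E$. Relations between their flows hold on the dense set $Y$, hence on $X$. So **$T$ and the dilations $D_R$ act holomorphically on $X$**. Both groups are connected, so they act trivially on de Rham cohomology.

**Proposition 3.** *There are a Kähler form $\omega\in\mathfrak k$, a number $R_0\ge2$, and a closed real $(1,1)$-form $\beta$ on $Y$ such that*
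$$\iota_V\beta=\iota_\xi\beta=0,\qquad \operatorname{tr}_{\omega_Y}\beta=0,\qquad \omega=\omega_Y+\beta\ \text{ on }\{r\ge R_0\}.$$

*Proof.* After averaging, we may assume that $\kappa$ is $T$-invariant. Then $\iota_\xi\kappa$ is closed, so $\iota_\xi\kappa=-d\mu$ on $Y$, and $\xi\mu=0$. For any $\xi$-invariant function $\phi$, Cartan's formula gives
$$\iota_\xi dd^c\phi=-d(V\phi). \tag{3}$$
Put $\phi_1(t,x)=\int_0^t\mu(\tau,x)\,d\tau$ and $\beta_1=\kappa-dd^c\phi_1$. By (3), $\iota_\xi\beta_1=0$. Since $\beta_1$ has type $(1,1)$, also $\iota_V\beta_1=0$. Being closed, $\beta_1$ is invariant under $V$ and $\xi$. Hence $\operatorname{tr}_{\omega_Y}\beta_1=r^{-2}h$ for a $\xi$-invariant function $h$ on $S$.

Write $h=(2n-2)c_0+\Delta_S\psi$, with $c_0$ constant and $\psi\in C^\infty(S)$. By averaging, take $\psi$ to be $T$-invariant. Set
$$\phi=\phi_1+c_0t+\psi,\qquad \beta=\kappa-dd^c\phi.$$
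By (2), $\beta$ is trace-free. By (3), it is still annihilated by $\xi$ and $V$. In particular it is dilation-invariant, so $\beta=O_\infty(r^{-2})$.

Choose a smooth function $\chi(r)$ equal to $0$ for $r\le2$ and to $1$ for $r\ge3$. Choose a smooth convex nondecreasing function $\Psi$ that is constant on $[0,1]$, with $\Psi(x)=x/4$ for $x\ge4$. Then $dd^c\Psi(r^2)$ is smooth and semipositive on $X$, and equals $\omega_Y$ for $r\ge2$. For $c>0$, consider
$$\hat\omega=\kappa-dd^c(\chi\phi)+c\,dd^c\Psi(r^2)\in\mathfrak k.$$
On $\{r\le2\}$ we have $\hat\omega\ge\kappa$. On $\{r\ge2\}$ the form $\kappa-dd^c(\chi\phi)$ is $g_Y$-bounded, since it equals $\beta$ for $r\ge3$. So $\hat\omega$ is Kähler for large $c$, and it equals $c\,\omega_Y+\beta$ for $r\ge3$. Take $\omega=D_{1/\sqrt c}^*\hat\omega$. ∎

By Lemma 1, the equation
$$\omega_Y^n=e^f\omega^n$$
defines a smooth function $f$ on $X$. Let $0,\lambda_1,\dots,\lambda_{n-1}$ be the eigenvalues of $\beta$ with respect to $\omega_Y$, where $0$ belongs to the line $\langle V,\xi\rangle$. Then $\sum\lambda_j=0$, and each $\lambda_j$ is homogeneous of degree $-2$. For $r\ge R_0$ we have $1+\lambda_j>0$ and
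$$e^{-f}=\prod_j(1+\lambda_j)=1+O_\infty(r^{-4}). \tag{4}$$
If $n=2$, the trace condition forces $\beta=0$. If $\beta=0$, then $f$ has compact support. Set $\delta=2$ if $\beta\ne0$, and $\delta=n-1$ if $\beta=0$. In both cases,
$$0<\delta<2n-2,\qquad f=O_\infty(r^{-2-\delta}). \tag{5}$$

We will solve
$$\omega_u^n=e^{sf}\omega^n,\qquad \omega_u:=\omega+dd^cu>0, \tag{$*_s$}$$
for all $s\in[0,1]$.

## 4. The linear equation

Fix $\alpha\in(0,1)$. Let $C^{k,\alpha}_\gamma$ be the Banach space of functions on $X$ with finite norm
$$\|u\|_{C^{k,\alpha}(\{r\le2\})}+\sup_{R\ge1}R^\gamma\|D_R^*u\|_{C^{k,\alpha}(\{1\le r\le2\})}.$$
Its elements decay like $r^{-\gamma}$. The set $\mathcal U=\{u\in C^{2,\alpha}_\delta:\omega_u>0\}$ is open in $C^{2,\alpha}_\delta$.

**Lemma 4.** *For $u\in\mathcal U$, the operator $L=\Delta_{\omega_u}:C^{2,\alpha}_\delta\to C^{0,\alpha}_{\delta+2}$ is an isomorphism.*

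*Proof.* By the maximum principle, a solution of $Lv=0$ that tends to $0$ at infinity vanishes. So $L$ is injective.

By (2), $\Delta_Yr^{-\delta}=-\delta(2n-2-\delta)r^{-2-\delta}$. Since $\omega_u-\omega_Y\to0$ at infinity, there are $c,R>0$ with $Lr^{-\delta}\le-cr^{-2-\delta}$ on $\{r\ge R\}$.

Given $h\in C^{0,\alpha}_{\delta+2}$ and an integer $j>R$, solve $Lv_j=h$ on $\{r\le j\}$ with zero boundary values. Put $m_j=\max_{r\le R}|v_j|$. Comparison with multiples of $r^{-\delta}$ on $\{R\le r\le j\}$ gives
$$|v_j|\le C(1+m_j)(1+r)^{-\delta}\quad\text{on }\{r\le j\},$$
with $C$ independent of $j$.

Suppose that $m_j\to\infty$ along a subsequence. By Schauder estimates, $v_j/m_j$ subconverges locally in $C^2$ to a decaying solution of $Lv=0$ with $\max_{r\le R}|v|=1$. This is impossible.

So $m_j$ is bounded, and $v_j$ subconverges to a solution $v=O(r^{-\delta})$ of $Lv=h$. Schauder estimates on rescaled annuli give $v\in C^{2,\alpha}_\delta$. ∎

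## 5. The weighted $C^0$ estimate

The lower barrier need only be smooth away from $E$, and this lets us write it down explicitly.

**Lemma 5.** *There is $w\in C^\infty(Y)$ with $-C(1+r)^{-\delta}\le w\le0$ such that, on all of $Y$,*
$$\omega+dd^cw>0,\qquad (\omega+dd^cw)^n>e^{|f|}\omega_Y^n.$$

*Proof.* For a large constant $A$, put
$$a(r)=(1+Ar^{-2-\delta})^{1/n},\qquad w(r)=-\frac12\int_r^\infty\big(a(x)-1\big)\,x\,dx.$$
Then $w\le0$, and $w=O(r^{-\delta})$ at infinity. Also $w$ is bounded as $r\to0$, because $(2+\delta)/n<2$.

Since $d^cw=\frac12(a-1)r^2\eta$, formula (1) gives
$$\omega_Y+dd^cw=\tfrac12d(ar^2\eta)=b\,r^2dt\wedge\eta+a\,\tfrac12r^2d\eta,\qquad b:=a+\tfrac12ra'.$$
With respect to $\omega_Y$, this form has eigenvalue $b$ on $\langle V,\xi\rangle$ and eigenvalue $a$ on the orthogonal complement. Put $\theta=1-\frac{2+\delta}{2n}\in(0,1)$. Then
$$a^{n-1}b=a^n+\frac r{2n}(a^n)'=1+\theta Ar^{-2-\delta}\ge\theta a^n. \tag{6}$$
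In particular, $b\ge\theta a$.

*On $\{0<r\le R_0\}$.* Since $\omega>0$ and $a$ is decreasing,
$$\omega+dd^cw\ge dd^cw\ge\big(\theta a(R_0)-1\big)\,\omega_Y.$$
The function $f$ is bounded, and $a(R_0)\to\infty$ as $A\to\infty$. So both required inequalities hold here for large $A$.

*On $\{r\ge R_0\}$.* Here $\omega+dd^cw=(\omega_Y+dd^cw)+\beta$ has eigenvalues $b$ and $a+\lambda_j$, all positive. Since $a\ge1$, concavity of the logarithm gives $1+\lambda_j/a\ge(1+\lambda_j)^{1/a}$. By (4) and (6),
$$\frac{(\omega+dd^cw)^n}{\omega_Y^n}=a^{n-1}b\prod_j\Big(1+\frac{\lambda_j}a\Big)\ge a^{n-1}b\,e^{-f/a}\ge(1+\theta Ar^{-2-\delta})\,e^{-|f|}.$$
By (5), $e^{2|f|}\le1+C_1r^{-2-\delta}$ for some $C_1$ independent of $A$. It suffices to take $\theta A>C_1$. ∎

**Proposition 6.** *If $u\in\mathcal U$ solves $(*_s)$, then $|u|\le C(1+r)^{-\delta}$, with $C$ independent of $u$ and $s\in[0,1]$.*

*Proof.* By Lemma 4, there is $v\in C^{2,\alpha}_\delta$ with $\Delta_\omega v=f$. We show that
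$$w\le u\le sv\quad\text{on }Y.$$
This suffices, since $Y$ is dense in $X$.

For the upper bound, the arithmetic–geometric mean inequality gives
$$n+\Delta_\omega u=\operatorname{tr}_\omega\omega_u\ge ne^{sf/n}\ge n+sf.$$
Thus $u-sv$ is subharmonic on $X$ and tends to $0$ at infinity. Hence $u\le sv$.

For the lower bound, let $\varepsilon>0$ and consider $u-w-\varepsilon t$ on $Y$. At a local minimum we would have $dd^cu\ge dd^cw+\varepsilon\,d\eta\ge dd^cw$, and therefore
$$\omega_u^n\ge(\omega+dd^cw)^n>e^{|f|}\omega_Y^n\ge e^{(s-1)f}\omega_Y^n=e^{sf}\omega^n.$$
This contradicts $(*_s)$, so there is no local minimum.

The function $u-w-\varepsilon t$ tends to $+\infty$ as $r\to0$. Its minimum over $\{0<r\le R\}$ is therefore attained on $\{r=R\}$. Letting $\varepsilon\to0$ gives
$$u-w\ge\min_{r=R}(u-w)\quad\text{on }\{0<r\le R\}.$$
The right side tends to $0$ as $R\to\infty$, so $u\ge w$. ∎

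## 6. Proof of the theorem

Let $I$ be the set of $s\in[0,1]$ for which $(*_s)$ has a solution in $\mathcal U$. Then $0\in I$, with solution $u=0$. All solutions are smooth by elliptic regularity. The constants below are independent of $s$ and $u$.

**Openness.** The map $u\mapsto\omega_u^n/\omega^n-1$ is a continuous polynomial map from $\mathcal U$ to $C^{0,\alpha}_{\delta+2}$. Its derivative at a solution of $(*_s)$ is $e^{sf}\Delta_{\omega_u}$, which is invertible by Lemma 4. By (5), $s\mapsto e^{sf}-1$ is continuous into $C^{0,\alpha}_{\delta+2}$. The inverse function theorem shows that $I$ is open.

**Second-order estimate.** The curvature of $\omega$ and the function $\Delta_\omega f$ are bounded. Put
$$Q=\log\operatorname{tr}_\omega\omega_u-(B+1)u.$$
Since $\Delta_{\omega_u}u=n-\operatorname{tr}_{\omega_u}\omega$, fact (B) gives
$$\Delta_{\omega_u}Q\ge\operatorname{tr}_{\omega_u}\omega-(B+1)n.$$
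At infinity, $Q\to\log n$. So either $Q\le\log n$ everywhere, or $Q$ attains its maximum. At a maximum, $\operatorname{tr}_{\omega_u}\omega\le(B+1)n$, and hence
$$\operatorname{tr}_\omega\omega_u\le e^{sf}(\operatorname{tr}_{\omega_u}\omega)^{n-1}\le C.$$
As $|u|\le C$ by Proposition 6, in both cases $\operatorname{tr}_\omega\omega_u\le C$ on $X$. Together with $(*_s)$, this gives
$$C^{-1}\omega\le\omega_u\le C\omega. \tag{7}$$

**Higher derivatives.** By (7), Proposition 6 and (C), all derivatives of $u$ are uniformly bounded on each compact set. For $R\ge4R_0$, work on $\{\frac14<r<8\}$ and put
$$\tilde\omega=R^{-2}D_R^*\omega=\omega_Y+R^{-2}\beta,\qquad \tilde u=R^{-2}D_R^*u,\qquad \tilde f=D_R^*f.$$
Then $(\tilde\omega+dd^c\tilde u)^n=e^{s\tilde f}\tilde\omega^n$. Apply (C) to $\tilde u$ plus local potentials of $\tilde\omega$. This bounds all derivatives of $\tilde u$ on $\{\frac12\le r\le4\}$, uniformly in $R$.

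Taking logarithms, we can write the equation as
$$\int_0^1\operatorname{tr}_{\tilde\omega+\tau dd^c\tilde u}(dd^c\tilde u)\,d\tau=s\tilde f.$$
Regard this as a linear equation for $\tilde u$. It is uniformly elliptic by (7), and its coefficients are uniformly bounded in every $C^k$. Schauder estimates give
$$\|\tilde u\|_{C^{k+2,\alpha}(\{1\le r\le2\})}\le C_k\Big(\|\tilde u\|_{C^0(\{\frac12\le r\le4\})}+\|\tilde f\|_{C^{k,\alpha}(\{\frac12\le r\le4\})}\Big). \tag{8}$$
By Proposition 6 and (5), the right side is $O(R^{-2-\delta})$. So $u$ is uniformly bounded in $C^{k,\alpha}_\delta$ for every $k$.

**Closedness and existence.** Suppose that $s_j\in I$ and $s_j\to s$. A subsequence of the solutions converges smoothly on compact sets. The limit solves $(*_s)$ and satisfies (7) and the same weighted bounds, so it lies in $\mathcal U$. Hence $I=[0,1]$.

Let $u$ solve $(*_1)$, and put $\omega_{CY}=\omega_u\in\mathfrak k$. Then $\omega_{CY}^n=i^{n^2}\Omega\wedge\bar\Omega$, so $\omega_{CY}$ is Ricci-flat. For $r\ge R_0$,
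$$\omega_{CY}=\omega_Y+\beta+dd^cu,\qquad u=O_\infty(r^{-\delta}).$$
Since $r$ is proper, the metric is complete. This proves Goto's theorem, together with the stated asymptotics when $\beta\ne0$.

**The sharp rate when $\beta=0$.** Here $\delta=n-1$, and $(\omega_Y+dd^cu)^n=\omega_Y^n$ for $r\ge R_0$. Expanding this equation gives
$$|\Delta_Yu|\le C|dd^cu|^2\le Cr^{-2n-2}.$$
The function $z=r^{2-2n}-r^{1-2n}$ is positive for $r\ge R_0$, and $\Delta_Yz=-(2n-1)r^{-2n-1}$ by (2). The maximum principle gives $|u|\le Cz$ on $\{r\ge R_0\}$. Then (8), with $\tilde f=0$, gives $u=O_\infty(r^{2-2n})$.

**Compactly supported classes have $\beta=0$.** We already know that $\beta=0$ if $n=2$, so let $n\ge3$. If $\mathfrak k$ is compactly supported, then $\beta|_S=d\zeta$ for a $1$-form $\zeta$. The trace condition says that $\beta\wedge(d\eta)^{n-2}=0$. By Stokes' theorem,
$$\int_S\eta\wedge\beta^2\wedge(d\eta)^{n-3}=\int_S\zeta\wedge\beta\wedge(d\eta)^{n-2}=0.$$
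The first integrand is a nonzero constant times $\big(\sum_{j<k}\lambda_j\lambda_k\big)\,\mathrm{vol}_S$. Since $\sum\lambda_j=0$, we have $\sum_{j<k}\lambda_j\lambda_k=-\frac12\sum_j\lambda_j^2$. Hence $\beta=0$. This completes the proof. ∎
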